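\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Crot}{C_{\mathrm{LY}}^{\mathrm{rot}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Convergence of the Willmore flow with boundary under a finite symmetry group}
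\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} Schlierf and Eichmann proved that the Willmore flow of a cylindrical surface of revolution with Dirichlet boundary data exists for all time and converges if the initial energy is at most an explicit constant $\Crot$. We show that invariance under one rotation of finite order, for instance a half-turn, is enough, with the same constant. This is a special case of a convergence theorem for surfaces of any genus, with boundary curves that need not be circles, on which a non-trivial finite subgroup of $O(3)$ acts freely. The flow converges without reparametrization, and symmetric minimizers exist below the same threshold.

The symmetry cannot be dropped altogether. There are rotationally symmetric boundary data and cylinders with energy far below $\Crot$ whose flow exists for all time while the diameter tends to infinity.
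\end{abstract}

\noindent\textbf{Keywords:} Willmore flow, Dirichlet boundary conditions, finite symmetry, Li-Yau inequality, blow-up at the boundary.

\noindent\textbf{MSC(2020)}: 53E40, 49Q10 (primary), 35B40, 35K35 (secondary).

\section{Introduction}

The bending of an elastic surface clamped along its edge is a classical problem in both geometry and mechanics. Let $\Sigma$ be a compact, connected, oriented surface with $\partial\Sigma\neq\emptyset$. The \emph{Willmore energy} of an immersion $f\colon\Sigma\to\R^3$ is
\[
\W(f)=\int_\Sigma H^2\dd\mu .
\]
Here $g$, $\mu$, $N$ and $A$ are the induced metric, the area measure, the unit normal and the second fundamental form, $H=\frac12\operatorname{tr}_gA$, and $A^0=A-Hg$. We write $K$ for the Gauss curvature and $\nu_f$ for the outer unit co-normal.

Dirichlet data consist of a smooth immersion $b\colon\partial\Sigma\to\R^3$ and a smooth unit normal field $\eta$ along $b$. The \emph{Willmore flow} with these data is
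\begin{equation}\label{eq:flow}
\begin{cases}
\partial_tf=-\nabla\W(f):=-(\Delta H+|A^0|^2H)N&\text{in }[0,T)\times\Sigma,\\
f=b,\quad\nu_f=\eta&\text{on }[0,T)\times\partial\Sigma,\\
f(0)=f_0.
\end{cases}
\end{equation}
Solutions are always understood to be smooth. Immersions with $\nabla\W(f)=0$ are called \emph{Willmore immersions}.

\subsection{State of the art}

For closed surfaces of energy at most $8\pi$, convergence of the flow is due to Kuwert--Sch\"atzle \cite{KS01,KS02,KS04} for spheres, and to Dall'Acqua--M\"uller--Sch\"atzle--Spener \cite{DMSS20} for tori of revolution. For the stationary Dirichlet problem, Sch\"atzle \cite{Sch10} obtains branched solutions in $\R^3\cup\{\infty\}$, and Novaga--Pozzetta \cite{NP20} obtain varifold minimizers. Minimizers among surfaces of revolution are constructed in \cite{DDG08,EG19,ES24,Sch25}.

The large-data convergence results for \eqref{eq:flow} known to us concern surfaces of revolution. Let $C=[0,1]\times\S^1$, where $\S^1=\R/2\pi\Z$. For $y=0,1$, points $p_y\in\R\times(0,\infty)$ and unit vectors $\tau_y\in\R^2$ define the data
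\begin{align*}
b_p(y,x_2)&=(p_y^{(1)},p_y^{(2)}\cos x_2,p_y^{(2)}\sin x_2),\\
\eta_\tau(y,x_2)&=(-1)^{1+y}(\tau_y^{(1)},\tau_y^{(2)}\cos x_2,\tau_y^{(2)}\sin x_2).
\end{align*}
If $f_0$ is a surface of revolution with these data, Schlierf \cite{Sch24} proved global existence and convergence up to reparametrization under the condition $\int|A^0|^2\dd\mu\le8\pi$. In \cite[Theorem 1.3]{Sch25} he weakened this condition to
\begin{equation}\label{eq:crot}
\W(f_0)\le\Crot(p,\tau):=8\pi-2\sup_{z\in\R e_1}I(z),\qquad
I(z):=\int_{\partial\Sigma}\frac{\langle\eta,b-z\rangle}{|b-z|^2}\dd s .
\end{equation}
Eichmann \cite{Eic24} found the same threshold independently, and conjectured that Schlierf's use of the Li-Yau inequality should extend beyond rotational symmetry. All three papers rest on the reduction of \eqref{eq:flow} to a flow of curves in the hyperbolic plane. For stability results with a free boundary, see \cite{DRSS26}.

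\subsection{Main results}

Throughout, we assume that $\Gamma=b(\partial\Sigma)$ is an embedded one-dimensional submanifold of $\R^3$. The map $b$ may cover it several times, so all data $(b_p,\eta_\tau)$ are allowed. By the Gauss--Bonnet theorem,
\begin{equation}\label{eq:GB}
\K:=\int_\Sigma K\dd\mu=2\pi\chi(\Sigma)+\int_{\partial\Sigma}\langle\partial_s^2b,\eta\rangle\dd s
\end{equation}
depends only on $\Sigma$ and the data.

Let $G\subseteq O(3)$ be a finite group which also acts smoothly and \emph{freely} on $\Sigma$. The action need not preserve the orientation. Denote by $\F_G$ the set of smooth immersions with data $(b,\eta)$ such that
\[
f(\gamma x)=\gamma f(x)\qquad\text{for all }\gamma\in G,\ x\in\Sigma .
\]
We assume that $\Gamma$ does not meet
\[
Z_G=\{z\in\R^3:\gamma z=z\text{ for some }\gamma\in G\setminus\{\id\}\}.
\]
This is automatic if $b$ is injective and $\F_G\ne\emptyset$. For $G\neq\{\id\}$, our threshold is
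\begin{equation}\label{eq:Lambda}
\Lambda_G=\min\Bigl\{\,8\pi,\quad 8\pi-2\sup_{z\in Z_G}I(z),\quad 4\pi|G|+\K\,\Bigr\}.
\end{equation}

\begin{remark}[Meaning of the three terms]
The first term prevents the surface from escaping to infinity. The second prevents concentration of curvature on $Z_G$, and the third prevents it elsewhere, including at the boundary. The condition $\W(f)\le4\pi|G|+\K$ is equivalent to $\int|A^0|^2\dd\mu\le8\pi|G|$.
\end{remark}

We begin with the stationary problem.

\begin{theorem}\label{thm:min}
Let $G\neq\{\id\}$. If $\inf_{\F_G}\W<\Lambda_G$, then the infimum is attained by a smooth Willmore immersion in $\F_G$.
\end{theorem}

This will follow from our main result.

\begin{theorem}\label{thm:main}
Let $G\neq\{\id\}$, and let $f\colon[0,T)\times\Sigma\to\R^3$ be a maximal solution of \eqref{eq:flow} with
\[
f_0\in\F_G\qquad\text{and}\qquad\W(f_0)\le\Lambda_G .
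\]
Then $T=\infty$, and $f(t)$ converges in $C^\infty(\Sigma,\R^3)$ to a Willmore immersion in $\F_G$ as $t\to\infty$.
\end{theorem}

For the data $(b_p,\eta_\tau)$ and a non-trivial finite group of rotations about $\R e_1$, we check in Appendix~\ref{app:thresholds} that $\Lambda_G=\Crot(p,\tau)$. This gives the following.

\begin{corollary}\label{cor:rot}
Let $m\ge2$ and let $R$ be the rotation by $2\pi/m$ about $\R e_1$. Suppose that $f_0\colon C\to\R^3$ has the data $(b_p,\eta_\tau)$ and satisfies
\[
f_0(x_1,x_2+2\pi/m)=Rf_0(x_1,x_2),\qquad\W(f_0)\le\Crot(p,\tau).
\]
Then a maximal solution of \eqref{eq:flow} is global and converges smoothly to a Willmore immersion.
\end{corollary}

A surface of revolution has this symmetry for every $m$, and then so does the limit. Hence Corollary~\ref{cor:rot} contains \cite[Theorem 1.3]{Sch25} and \cite[Theorem 1.1]{Eic24}, and shows that no reparametrization is needed there.

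Other groups can give a larger threshold, even for surfaces of revolution. Consider the data of \cite{DDG08}, namely $p_0=(-1,\alpha)$, $p_1=(1,\alpha)$ and $\tau_0=\tau_1=(1,0)$. Let $-\id$ act on $C$ by $(x_1,x_2)\mapsto(1-x_1,x_2+\pi)$. Then
\begin{equation}\label{eq:central}
\Lambda_{\{\pm\id\}}=8\pi\Bigl(1-\frac{\alpha}{1+\alpha^2}\Bigr),\qquad\text{whereas}\qquad\Crot(p,\tau)<6\pi\quad\text{for }\alpha<2 .
\end{equation}

One would most like to have Corollary~\ref{cor:rot} with no symmetry assumption on $f_0$. That statement is false.

\begin{theorem}\label{thm:counter}
For every $\varepsilon>0$, there are $p,\tau$ and a solution $f\colon[0,\infty)\times C\to\R^3$ of \eqref{eq:flow} with data $(b_p,\eta_\tau)$ such that $f_0$ satisfies
\[
\int_C|A^0|^2\dd\mu<\varepsilon,\qquad\W(f_0)<\Crot(p,\tau)-4\pi+\varepsilon,
\]
and $\diam f(t,C)\to\infty$ as $t\to\infty$. The solution can be chosen symmetric under the reflection in a plane containing $\R e_1$.
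\end{theorem}

Thus the required symmetry is determined exactly. For a closed subgroup of $O(2)$, acting on $\R^3$ with fixed axis $\R e_1$, convergence below $\Crot$ holds for all $(p,\tau)$ and all symmetric cylinders \emph{if and only if} the subgroup contains a non-trivial rotation.

The threshold of Corollary~\ref{cor:rot} is sharp for certain data by \cite[Theorem 1.2]{Sch24}. We do not claim that $\Lambda_G$ is sharp for all data, nor that the limit in Corollary~\ref{cor:rot} is always a surface of revolution.

\subsection{Strategy of proof and outline}

Since there is no profile curve, we use a blow-up argument in the spirit of \cite{KS01,KS04}, carried out up to the boundary. Section~\ref{sec:prelim} collects the preliminaries. In Section~\ref{sec:estimates} we show that every non-flat blow-up has $\int|A^0|^2\dd\mu\ge8\pi$, whether or not it has a boundary.

The theorems are proved in Section~\ref{sec:proofs}. Away from $Z_G$, a blow-up occurs in $|G|$ copies, as is usual in equivariant problems, and this costs too much energy. Near $Z_G$ and near infinity we follow the idea of \cite{Sch25} and use Simon's Li-Yau inequality to exclude two sheets. That there must be two sheets now has a topological reason: a non-trivial finite group cannot act freely on an orientable surface bounded by one circle.

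For Theorem~\ref{thm:counter}, we find a family of homotopy classes whose least energies fill an interval, while only finitely many numbers in this interval are critical values. The appendices contain a \L ojasiewicz--Simon inequality and the computation of the thresholds.

\section{Geometric preliminaries and notation}\label{sec:prelim}

The letter $c$ denotes positive constants which may change from line to line. By the Gauss equation, an immersion with data $(b,\eta)$ satisfies
\begin{equation}\label{eq:energies}
\int_\Sigma|A^0|^2\dd\mu=2\W(f)-2\K,\qquad\int_\Sigma|A|^2\dd\mu=4\W(f)-2\K .
\end{equation}
The measure $|A^0|^2\mu$ and the class of Willmore immersions are M\"obius invariant.

\subsection{Basic properties of the flow}

For normal graphs over $f_0$, problem \eqref{eq:flow} is a scalar quasi-linear parabolic equation of fourth order with Dirichlet conditions. By standard Schauder theory \cite{Sol65}, it has a unique maximal smooth solution if $f_0$ is \emph{compatible}, that is, satisfies the compatibility conditions of all orders. See also \cite[Appendix C]{Sch24}. By uniqueness, symmetries of $f_0$ are preserved. Moreover,
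\begin{equation}\label{eq:diss}
\frac{\dd}{\dd t}\W(f(t))=-\int_\Sigma|\nabla\W(f(t))|^2\dd\mu .
\end{equation}

\begin{remark}\label{rem:compatible}
Every smooth immersion $f$ is a $C^3$-limit of compatible ones with the same data and symmetries. Indeed, let $d$ be the distance to $\partial\Sigma$. As the boundary is non-characteristic, there is a unique formal series $u=\sum_{k\ge4}a_kd^k$, with $a_k\in C^\infty(\partial\Sigma)$, which solves $\nabla\W(f+uN)=0$ to infinite order. Sum it by Borel's method with cut-offs depending only on $d$. The result is as small in $C^3$ as we like and respects all symmetries. Since $\nabla\W(f+uN)$ vanishes to infinite order on $\partial\Sigma$, the immersion $f+uN$ is compatible.
\end{remark}

\begin{remark}\label{rem:limit}
Suppose that each $\nabla^kA$ is bounded on $[0,T)\times\Sigma$, and that $\int_0^T\|\nabla^k\partial_tf\|_\infty\dd t<\infty$ for all $k$. Since $\partial_tg=-2\langle\partial_tf,N\rangle A$, the metrics converge smoothly to a Riemannian metric, and $f(t)$ converges smoothly to an immersion as $t\to T$; cf.\ \cite{KS02}. If $T<\infty$, the limit is compatible and the flow extends beyond $T$.
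\end{remark}

\subsection{Simon's Li-Yau inequality}

Let $f$ be an immersion of a compact surface $S$ with outer co-normal $\nu$, and let $z\notin f(\partial S)$. Then
\begin{equation}\label{eq:LY}
4\pi\,\#f^{-1}(z)\le\W(f)+2\int_{\partial S}\frac{\langle\nu,f-z\rangle}{|f-z|^2}\dd s .
\end{equation}
This is \cite[Proposition 2.3]{Sch25} for immersions; it goes back to \cite{LY82,Sim93}. The same method bounds the area ratios.

\begin{lemma}\label{lem:area}
For every immersion $f$ with data $(b,\eta)$, every $z\in\R^3$ and every $\rho>0$,
\[
\frac{\mu(\{|f-z|<\rho\})}{\rho^2}+\int_{\{|f-z|\ge\rho\}}\frac{\langle f-z,N\rangle^2}{|f-z|^4}\dd\mu\le\W(f)+c(b,\eta).
\]
\end{lemma}

\begin{proof}
Put $X=(f-z)/\max\{|f-z|,\rho\}^2$. The left-hand side equals $\frac12\int\diver_\Sigma X\dd\mu$, and $\langle X,N\rangle^2\le\frac12\diver_\Sigma X$ almost everywhere. By the identity
\[
\int_\Sigma\diver_\Sigma X\dd\mu=-2\int_\Sigma H\langle X,N\rangle\dd\mu+\int_{\partial\Sigma}\langle X,\eta\rangle\dd s
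\]
and Young's inequality, it suffices to bound $\int_{\partial\Sigma}|\langle\eta,b-z\rangle|\,|b-z|^{-2}\dd s$ independently of $z$. Divide $\partial\Sigma$ into finitely many short arcs. On each, measure arc length from a point closest to $z$ and put $d=|b(0)-z|$. Then $d^2+s^2\le c|b(s)-z|^2$ and $|\langle\eta(s),b(s)-z\rangle|\le d+cs^2$, which gives the bound.
\end{proof}

In particular, the function $I$ is bounded. It is continuous off $\Gamma$ and tends to $0$ at infinity.

\section{Fundamental estimates for clamped surfaces}\label{sec:estimates}

We measure curvature by
\[
Q=\sum_{k=0}^3|\nabla^kA|^{1/(k+1)},
\]
which scales like an inverse length. A bound on $Q$ controls the velocity of the flow and its gradient.

\subsection{Compactness}

Fix $r_0>0$ so small that, for $r\le r_0$, the curve $\Gamma/r$ meets each ball of radius $10$ centered on it in a single arc, which is a graph of slope at most $1/100$ over the tangent line at the center. We call boundary data \emph{tame} in two cases:
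\begin{itemize}
\item they are a translate of $(b/r,\eta)$ with $r\le r_0$; or
\item all boundary components are mapped isometrically onto the same straight line, each with constant co-normal.
\end{itemize}
In the next lemma, $B_r(x)$ is the intrinsic ball at time $0$.

\begin{lemma}\label{lem:reg}
There are $\delta>0$ and constants $c_k$, depending only on $(b,\eta)$, with the following property. Let $F\colon[-1,0]\times M\to\R^3$ be a Willmore flow with fixed Dirichlet data and $F(0)$ complete, and let $Q\le2$ on $[-1,0]\times B_1(x)$. Suppose that the data are tame or that $B_1(x)\cap\partial M=\emptyset$. Then:
\begin{enumerate}
\item[(i)] $|\nabla^kA|\le c_k$ on $[-\delta,0]\times B_\delta(x)$ for all $k$.
\item[(ii)] $F(0)$ maps a neighborhood of $B_\delta(x)$ diffeomorphically onto a graph of slope at most $1$ and $C^k$-norm at most $c_k$. Its domain is a disc of fixed size, or the part of such a disc on one side of the projected boundary arc through its center.
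\end{enumerate}
In particular, $\mu(B_r(x))\ge r^2/c$ for $r\le\delta$.
\end{lemma}

\begin{proof}
Fix a small $d>0$. If $\dist(x,\partial M)\ge d$, the bound on $A$ gives a graph over a disc in the tangent plane at $x$, as in \cite{Lan85}.

Otherwise, let $y$ be a nearest boundary point and project onto the tangent plane at $y$. On $B_{50d}(y)$ the normal is almost constant, so the projection is almost a local isometry. Lift the segments which start on the projected boundary arc in the direction of the inner co-normal at $y$. A lift can only stop on $\partial M$. By tameness, all boundary points within reach are mapped into one arc, and the segments do not return to its projection. We therefore get a graph over a half-disc of radius $10d$, and it contains $B_d(x)$.

The bound on $Q$ controls $\partial_tF$, $\partial_tg$ and $\partial_tN$, and the boundary does not move. So the graph representation persists over a slightly smaller fixed domain for a definite time. The graph function solves
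\begin{equation}\label{eq:graph}
\partial_tu+\tfrac12g^{ij}g^{kl}\partial_{ijkl}u=\Phi(Du,D^2u,D^3u),\qquad g_{ij}=\delta_{ij}+\partial_iu\,\partial_ju,
\end{equation}
with a smooth function $\Phi$. On the projected arc, $u$ and $Du$ are prescribed, independent of time and bounded with all tangential derivatives.

We have bounds for $\partial_tu$ and for $D^ku$ with $k\le5$. By interpolation, the coefficients and the right-hand side of \eqref{eq:graph} are bounded in a parabolic H\"older norm. The local Schauder estimates in the interior and at a Dirichlet boundary \cite{Sol65}, applied repeatedly, bound all derivatives of $u$ on a smaller cylinder.
\end{proof}

The lemma also applies to Willmore immersions, viewed as constant flows.

\begin{definition}
A sequence of immersions $f_j$ with data $(b,\eta)$ and bounded energy is \emph{regular at the scales} $r_j\in(0,r_0]$ if the $f_j/r_j$ have charts as in Lemma~\ref{lem:reg}(ii) around every point, and $\max_\Sigma|\nabla\W(f_j/r_j)|\to0$.
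\end{definition}

\begin{lemma}\label{lem:cpt}
Let $(f_j)$ be regular at the scales $r_j$, and let $x_j\in\Sigma$ and $z_j\in\R^3$ satisfy $|f_j(x_j)-z_j|\le cr_j$. Suppose that either $r_j\to0$, or $r_j$ is constant and $z_j=0$. Then a subsequence of $(f_j-z_j)/r_j$, with base points $x_j$, converges to a proper Willmore immersion $\hat f$ of a connected oriented surface $\hat\Sigma$. For all $z\in\R^3$ and $\rho>0$,
\begin{equation}\label{eq:bounds}
\int_{\hat\Sigma}|A|^2\dd\mu+\frac{\mu(\{|\hat f-z|<\rho\})}{\rho^2}+\int_{\hat\Sigma}\frac{\langle\hat f-z,N\rangle^2}{|\hat f-z|^4}\dd\mu\le c .
\end{equation}
\begin{enumerate}
\item[(a)] If $r_j\to0$, then $\hat\Sigma$ is not compact. It has finitely many boundary components, possibly none. They are mapped isometrically onto one line, each with constant co-normal.
\item[(b)] If $r_j$ is constant and $\diam f_j(\Sigma)\to\infty$, then $\hat\Sigma$ is not compact and $\partial\hat\Sigma$ is compact.
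\item[(c)] If $r_j$ is constant and the diameters are bounded, then, after reparametrization, $f_j$ converges in $C^\infty(\Sigma,\R^3)$ to a Willmore immersion with data $(b,\eta)$.
\end{enumerate}
\end{lemma}

Convergence means that there are open sets $U_j\nearrow\hat\Sigma$ and open embeddings $\phi_j\colon U_j\to\Sigma$, taking boundary to boundary, such that $\phi_j^{-1}(x_j)$ converges and $(f_j\circ\phi_j-z_j)/r_j\to\hat f$ locally smoothly.

\begin{proof}
The uniform charts give a complete limit by the Arzel\`a--Ascoli theorem and the usual patching argument \cite{Lan85,Bre15}, with half-discs as boundary charts. The limit is Willmore. The scale-invariant bounds \eqref{eq:bounds} come from \eqref{eq:energies} and Lemma~\ref{lem:area}. The area bound and the lower bound for the area of small intrinsic balls imply that $\hat f$ is proper.

If $\hat\Sigma$ is compact, then $\phi_j$ is onto for large $j$, and so $\diam f_j(\Sigma)\le cr_j$. This gives the non-compactness in (a) and (b). The claims on $\partial\hat\Sigma$ hold because $b$ is a finite covering of the embedded curve $\Gamma$.

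In (c), $\hat f$ is proper and bounded, so the $\phi_j$ are diffeomorphisms. Since $b\circ\phi_j$ converges on $\partial\hat\Sigma$, a subsequence of $\phi_j|_{\partial\hat\Sigma}$ converges smoothly. After a correction which tends to the identity, $\phi_j|_{\partial\hat\Sigma}$ does not depend on $j$. Now identify $\hat\Sigma$ with $\Sigma$ by one of the $\phi_j$.
\end{proof}

\subsection{The ends of a non-compact limit}

Let $\hat f$ be a limit as in Lemma~\ref{lem:cpt}(a) or (b). If it has boundary lines, translate it so that they pass through the origin. Put
\[
\Omega_\rho=\{|\hat f|\le\rho\},\qquad\sigma_\rho=\{|\hat f|=\rho\}.
\]

\begin{lemma}\label{lem:ends}
For large $\rho$, the set $\sigma_\rho$ is a non-empty compact one-manifold which meets $\partial\hat\Sigma$ orthogonally. The set $\Omega_\rho$ is connected, and $\hat\Sigma\setminus\Omega_\rho\cong\sigma_\rho\times(\rho,\infty)$. If $\nu$ and $\kappa_g$ denote the outer co-normal and the geodesic curvature of $\Omega_\rho$ along $\sigma_\rho$, then uniformly on $\sigma_\rho$,
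\begin{equation}\label{eq:ends}
\rho|A|\to0,\qquad|\nu-\hat f/\rho|\to0,\qquad\rho\kappa_g\to1\qquad\text{as }\rho\to\infty .
\end{equation}
The length of $\sigma_\rho$ is at most $c\rho$. Each closed component has length at least $(2\pi-o(1))\rho$, and each arc has length at least $(\pi-o(1))\rho$.
\end{lemma}

\begin{proof}
We first show that $|\hat f|\,Q\to0$ at infinity. Otherwise there are $\varepsilon\in(0,1]$ and points $y_j$ with $d_j:=|\hat f(y_j)|/2\to\infty$ and $d_jQ(y_j)\ge2\varepsilon$. Let $y_j'$ maximize $Q(y)(d_j-\dist(y,y_j))$ on $B_{d_j}(y_j)$, and put $\lambda_j=\varepsilon/Q(y_j')$. Then $2\lambda_j\le d_j-\dist(y_j',y_j)$, and hence $Q\le2Q(y_j')$ on $B_{\lambda_j}(y_j')$.

After dilation by $1/\lambda_j$, we have $Q(y_j')=\varepsilon$, and Lemma~\ref{lem:reg} bounds all derivatives of $A$ on $B_\delta(y_j')$. But the integral of $|A|^2$ over this ball tends to $0$ by \eqref{eq:bounds}. Interpolation gives $Q(y_j')\to0$, a contradiction.

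Next let $\omega=\langle\hat f,N\rangle/|\hat f|$. Far out we have $|\nabla\omega|\le2/|\hat f|$, and Lemma~\ref{lem:reg} applies at the scale $|\hat f|/2$. A distant point where $|\omega|\ge\varepsilon$ therefore has a neighborhood which contributes at least $\varepsilon^4/c$ to $\int\omega^2|\hat f|^{-2}\dd\mu$. This integral is finite, so $\omega\to0$ at infinity.

Thus $|\nabla|\hat f||\to1$. This gradient is tangent to the boundary lines, and its flow gives the product structure. In particular $\hat\Sigma$ retracts onto $\Omega_\rho$, which is therefore connected.

If $\xi$ is an arc length parametrization of $\hat f|_{\sigma_\rho}$, then
\[
\xi''=-\kappa_g\nu+A(\xi',\xi')N,\qquad\langle\xi'',\xi\rangle=-1 .
\]
This completes the proof of \eqref{eq:ends} and shows that $\rho|\xi''|\to1$. Since $\kappa_g>0$, the length $|\sigma_\rho|$ increases with $\rho$. The co-area formula then gives $\rho|\sigma_\rho|\le\mu(\Omega_{2\rho})\le c\rho^2$.

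By Fenchel's theorem, a closed component has total curvature at least $2\pi$, and an arc whose endpoints have the same image has total curvature at least $\pi$. Every other arc joins antipodal points of the sphere of radius $\rho$. The lower bounds for the lengths follow.
\end{proof}

\begin{remark}\label{rem:transfer}
Suppose that $\partial\hat\Sigma$ is compact or empty, and let $\varepsilon>0$. Choose first $\rho$ and then $j$ large. Let $\Omega^j$ be the component of $\{|f_j-z_j|\le\rho r_j\}$ which contains $x_j$. By transversality, $\Omega^j$ is a smooth subsurface, and the curves which form $\partial\Omega^j\setminus\partial\Sigma$ converge, after rescaling, to the components of $\sigma_\rho$. By Lemma~\ref{lem:ends}, each of these curves $\sigma$ satisfies
\begin{equation}\label{eq:flux}
\int_\sigma\frac{\langle\nu,f_j-z_j\rangle}{|f_j-z_j|^2}\dd s\ge2\pi-\varepsilon,
\end{equation}
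where $\nu$ points out of $\Omega^j$.
\end{remark}

\subsection{An energy gap for blow-ups}

We use the following known result.

\begin{theorem}[\cite{Bry84,KS04,LN15}]\label{thm:plane}
A proper Willmore immersion $F\colon\R^2\to\R^3$ with $\int|A|^2\dd\mu<\infty$, $\int K\dd\mu=0$ and $\W(F)<8\pi$ parametrizes a plane.
\end{theorem}

Indeed, $\int K\dd\mu=0$ means that the end has multiplicity one. An inversion gives a Willmore sphere of energy $\W(F)+4\pi<12\pi$ with at most one singular point, which has multiplicity one. Such a sphere is round by \cite[Theorem 1.2]{LN15}, which builds on Bryant's classification and the point removability of Kuwert--Sch\"atzle.

In the boundary case of the next proposition, we use a Pohozaev-type identity, following an idea of Palmer \cite{Pal00} and Dall'Acqua \cite{Dal12}. We then reflect in the boundary line; compare \cite{KL21}. Gap theorems under stronger boundary conditions are proved in \cite{Whe15}.

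\begin{proposition}\label{prop:gap}
If $\hat f$ is a limit as in Lemma~\ref{lem:cpt}(a) and $\int_{\hat\Sigma}|A^0|^2\dd\mu<8\pi$, then $A\equiv0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Topology.} Let $\ell\ge0$ be the number of boundary lines. Then $\sigma_\rho$ contains $\ell$ arcs, and $\Omega_\rho$ has $2\ell$ right-angled corners. The Gauss--Bonnet theorem and Lemma~\ref{lem:ends} give
\begin{equation}\label{eq:GBlimit}
\int_{\Omega_\rho}K\dd\mu=2\pi\chi(\Omega_\rho)-\pi\ell-\frac{|\sigma_\rho|}{\rho}+o(1)\le2\pi\bigl(\chi(\Omega_\rho)-\max\{1,\ell\}\bigr)+o(1).
\end{equation}
The normal is constant on each boundary line, and $N|_{\sigma_\rho}$ has length $o(1)$. So each boundary curve of $N|_{\Omega_\rho}$ bounds a disc of area $o(1)$ in $\S^2$. Attaching these discs and taking the degree, we see that $\int_{\hat\Sigma}K\dd\mu\in4\pi\Z$, as in \cite{Whi87}. On the other hand,
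\[
\int_{\hat\Sigma}K\dd\mu=\W(\hat f)-\frac12\int_{\hat\Sigma}|A^0|^2\dd\mu>-4\pi .
\]
Since $\chi(\Omega_\rho)\le1$, inequality \eqref{eq:GBlimit} now forces
\[
\int_{\hat\Sigma}K\dd\mu=0,\qquad\chi(\Omega_\rho)=1,\qquad\ell\le1,\qquad\W(\hat f)<4\pi .
\]
If $\ell=0$, then $\hat\Sigma\cong\R^2$ and Theorem~\ref{thm:plane} applies. It remains to treat $\ell=1$, where $\hat\Sigma$ is diffeomorphic to a closed half-plane.

\textbf{Step 2: $A$ vanishes on the boundary.} Let $e\in\S^2$ be the constant co-normal. As $N$ is constant along the boundary, the only component of $A$ which can be non-zero there is $A(e,e)=2H$.

For a compactly supported variation $X$ with $\varphi=\langle X,N\rangle$, the Willmore equation reduces the first variation to
\[
\delta\W(X)=\int_{\partial\hat\Sigma}\bigl(H\partial_e\varphi-\varphi\,\partial_eH+H^2\langle X,e\rangle\bigr)\dd s .
\]
Take $X=\zeta e$ with $\zeta=\zeta_0(|\hat f|/\rho)$, where $\zeta_0\ge0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. On the boundary, $\varphi=0$ and $\partial_e\varphi=-2\zeta H$. Hence $\delta\W(X)=-\int_{\partial\hat\Sigma}\zeta H^2\dd s$.

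A translation leaves $H^2\mu$ unchanged, so the pointwise variation of $H^2\mu$ involves only derivatives of $\zeta$. With \eqref{eq:bounds}, this yields
\[
|\delta\W(X)|\le c\int_{\hat\Sigma}\bigl(|A||\nabla^2\zeta|+|A|^2|\nabla\zeta|\bigr)\dd\mu\le\frac c\rho .
\]
Letting $\rho\to\infty$, we get $H=0$, and therefore $A=0$, on $\partial\hat\Sigma$.

\textbf{Step 3: Reflection.} Extend $\hat f$ by the half-turn about the boundary line. Near a boundary point, $\hat f$ is the graph of a function $u$ on $\{y_2\ge0\}$, and $u$, $Du$ and $D^2u$ vanish for $y_2=0$. The extension is the graph of the odd continuation of $u$ in $y_2$. This function is of class $C^{3,1}$ and solves the stationary form of \eqref{eq:graph} almost everywhere. By elliptic regularity it is smooth.

We obtain a proper Willmore immersion of $\R^2$ with $\int|A|^2\dd\mu<\infty$, $\int K\dd\mu=0$ and energy $2\W(\hat f)<8\pi$. It is a plane by Theorem~\ref{thm:plane}.
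\end{proof}

\section{Proof of the main results}\label{sec:proofs}

For the proof of Theorem~\ref{thm:counter}, we also need the trivial group. We set $Z_{\{\id\}}=\emptyset$ and $\Lambda_{\{\id\}}=4\pi+\K$, and allow $G=\{\id\}$ unless stated otherwise. The freeness of the action enters through the following fact.

\begin{lemma}\label{lem:top}
If a non-trivial finite group acts freely on a compact orientable surface $S$ with $\partial S\ne\emptyset$, then $\partial S$ has at least two components.
\end{lemma}

\begin{proof}
Suppose that $\partial S$ is one circle. We may assume that $S$ is connected and that the group has prime order $q$. The number $\chi(S)$ is odd and divisible by $q$, so $q$ is odd and the action preserves the orientation.

The quotient $S'$ is thus orientable and has one boundary circle, which is null-homologous. The covering $S\to S'$ is given by a homomorphism $H_1(S')\to\Z/q\Z$. Hence this circle lifts to $q$ disjoint circles, a contradiction.
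\end{proof}

\begin{proposition}\label{prop:curv}
Let $f_j\in\F_G$ be regular at scales $r_j\to0$, with $\sup_j\W(f_j)<\Lambda_G$. Then $r_j\max_\Sigma Q_{f_j}\to0$.
\end{proposition}

\begin{proof}
Otherwise, along a subsequence, there are points $x_j$ with $\inf_jr_jQ_{f_j}(x_j)>0$. After passing to a further subsequence, one of two cases occurs.

\textbf{Case 1:} $\dist(f_j(x_j),Z_G)/r_j\to\infty$, or $Z_G=\emptyset$. Let $\hat f$ be the limit of Lemma~\ref{lem:cpt} for $z_j=f_j(x_j)$. It is not flat. For $\gamma\ne\id$, we have $\dist(z,Z_G)\le c|\gamma z-z|$ for all $z$. So, for fixed $\rho$ and large $j$, the balls of radius $\rho r_j$ about the points $\gamma z_j$, $\gamma\in G$, are pairwise disjoint. By symmetry and \eqref{eq:energies},
\[
|G|\int_{\hat\Sigma}|A^0|^2\dd\mu\le2\sup_j\W(f_j)-2\K<8\pi|G| .
\]
This contradicts Proposition~\ref{prop:gap}.

\textbf{Case 2:} There are $\gamma\neq\id$ and points $z_j=\gamma z_j$ with $|f_j(x_j)-z_j|\le cr_j$. Since $\dist(\Gamma,Z_G)>0$, the limit has no boundary. Given $\varepsilon>0$, take $\Omega^j$ as in Remark~\ref{rem:transfer}.

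The sets $\gamma^k\Omega^j$ are components of the $\gamma$-invariant set $\{|f_j-z_j|\le\rho r_j\}$, so any two of them are equal or disjoint. Their union $U$ is a $\gamma$-invariant subsurface in the interior of $\Sigma$. By Lemma~\ref{lem:top}, it has at least two boundary curves, and each of them satisfies \eqref{eq:flux}.

Apply \eqref{eq:LY} to $S=\overline{\Sigma\setminus U}$ at the point $z_j$. Along $\partial U$, the co-normal of $S$ is opposite to that of $U$. Therefore
\[
0\le\W(f_j)+2I(z_j)-4(2\pi-\varepsilon).
\]
As $z_j\in Z_G$, this gives $\W(f_j)\ge\Lambda_G-4\varepsilon$, which is a contradiction for small $\varepsilon$.
\end{proof}

The same argument works at infinity.

\begin{proposition}\label{prop:diam}
Let $G\ne\{\id\}$, and let $f_j\in\F_G$ be regular at a fixed scale $r$, with $\sup_j\W(f_j)<8\pi$. Then the diameters of $f_j(\Sigma)$ are bounded.
\end{proposition}

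\begin{proof}
Suppose that they tend to infinity along a subsequence. Choose a base point in each component of $\partial\Sigma$, and form the finitely many limits of Lemma~\ref{lem:cpt}(b) along a common subsequence. Given $\varepsilon>0$, choose $\rho$ and $j$ so large that $|b|<\rho r$ and Remark~\ref{rem:transfer} applies to all of these limits.

Let $U$ be the union of the components of $\{|f_j|\le\rho r\}$ which meet $\partial\Sigma$. Then $S=\overline{\Sigma\setminus U}$ is a non-empty $G$-invariant subsurface which does not meet $\partial\Sigma$. It has at least two boundary curves by Lemma~\ref{lem:top}. From \eqref{eq:LY} with $z=0$ and \eqref{eq:flux}, we get $\W(f_j)\ge8\pi-4\varepsilon$. This is a contradiction for small $\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:global}
Let $f$ be a maximal solution of \eqref{eq:flow} with $f_0\in\F_G$ and $\W(f_0)<\Lambda_G$. Then $T=\infty$, and each $\nabla^kA$ is bounded on $[0,\infty)\times\Sigma$. Moreover, there is $r>0$ such that every sequence $f(t_j)$ with $r^4\le t_j\to\infty$ is regular at the scale $r$.
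\end{proposition}

\begin{proof}
Suppose that $t_j\to T$, that $r_j\le r_0$, and that $Q\le1/r_j$ on $[0,t_j]\times\Sigma$. If $T<\infty$, suppose also that $r_j\to0$. For large $j$, Lemma~\ref{lem:reg} applies at every point to the flows
\[
F_j(s)=r_j^{-1}f(t_j+r_j^4s),\qquad s\in[-1,0].
\]
By \eqref{eq:diss} and the monotonicity of the energy,
\[
\int_{-1}^0\int_\Sigma|\nabla\W(F_j)|^2\dd\mu\dd s=\W(f(t_j-r_j^4))-\W(f(t_j))\to0 .
\]
On $[-\delta,0]\times\Sigma$, the fields $\nabla\W(F_j)$ are uniformly Lipschitz in space and time, by Lemma~\ref{lem:reg}(i). So they tend to $0$ uniformly, and $f(t_j)$ is regular at the scales $r_j$.

If $Q$ were unbounded, we could choose $t_j\to T$ such that
\[
r_j^{-1}:=\max_\Sigma Q_{f(t_j)}=\max_{[0,t_j]\times\Sigma}Q\to\infty .
\]
This contradicts Proposition~\ref{prop:curv}. Hence $Q\le1/r$ for some $r\le r_0$ with $r^4<T$. Lemma~\ref{lem:reg} now bounds all $\nabla^kA$, and Remark~\ref{rem:limit} gives $T=\infty$. The last claim follows from the first paragraph with $r_j=r$.
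\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f_0$ is Willmore, the flow is constant. Otherwise the energy drops at once by \eqref{eq:diss}, so we may assume that $\W(f_0)<\Lambda_G$. Proposition~\ref{prop:global} gives $T=\infty$. By Proposition~\ref{prop:diam} and Lemma~\ref{lem:cpt}(c), every sequence $f(t_j)$ with $t_j\to\infty$ subconverges smoothly, after reparametrization, to a Willmore immersion.

Put
\[
E(t)=\W(f(t))-\lim_{s\to\infty}\W(f(s)),\qquad v(t)=\|\partial_tf\|_{L^2(\mu)},
\]
so that $E'=-v^2$. We may assume that $E>0$, since otherwise the flow is eventually constant. We claim that there is $\theta\in(0,1)$ with
\begin{equation}\label{eq:LSflow}
E(t)^{1-\theta}\le v(t)\qquad\text{for all large }t .
\end{equation}
If not, there are $t_j\to\infty$ with $v(t_j)<E(t_j)^{1-1/j}$. Along a subsequence, Lemma~\ref{lem:LS} gives $E(t_j)^{1-\theta_0}\le cv(t_j)$ for some $\theta_0>0$. These two inequalities are incompatible with $E(t_j)\to0$.

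Choose $\beta\in(0,1)$ with $a:=(1-\theta)(2-\beta)<1$. All derivatives of $\partial_tf$ are bounded, so interpolation in the uniform charts and \eqref{eq:LSflow} give, for each $k$ and large $t$,
\[
\|\nabla^k\partial_tf\|_\infty\le c_kv^\beta=c_kv^2v^{\beta-2}\le-c_kE'E^{-a}.
\]
The right-hand side is integrable in time. By Remark~\ref{rem:limit}, $f(t)$ converges smoothly to an immersion. The limit is Willmore and belongs to $\F_G$.
\end{proof}

Both remaining theorems use the finiteness of the set of critical values.

\begin{proposition}\label{prop:finite}
Let $\Lambda<\Lambda_G$, and let $\mathcal S\subseteq\F_G$ be a set of Willmore immersions of energy at most $\Lambda$. If $G=\{\id\}$, assume also that their diameters are uniformly bounded. Then $\W(\mathcal S)$ is finite.
\end{proposition}

\begin{proof}
Suppose that $f_j\in\mathcal S$ have pairwise different energies. By Lemma~\ref{lem:reg}, the sequence is regular at the scales $\min\{r_0,1/\max Q_{f_j}\}$. Proposition~\ref{prop:curv} shows that $\max Q_{f_j}$ is bounded, so the sequence is regular at a fixed scale. The diameters are bounded, by assumption or by Proposition~\ref{prop:diam}. A subsequence therefore converges as in Lemma~\ref{lem:cpt}(c). By Lemma~\ref{lem:LS}, its energies are eventually constant, a contradiction.
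\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
By Remark~\ref{rem:compatible}, there is a minimizing sequence of compatible immersions with energies at most some $\Lambda<\Lambda_G$. By Theorem~\ref{thm:main}, their flows converge to Willmore immersions in $\F_G$, which again form a minimizing sequence. By Proposition~\ref{prop:finite}, this sequence takes only finitely many energies. So it contains a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We may assume that $\varepsilon\le4\pi$. We first work with the data of a flat annulus,
\[
p_0=(0,1),\qquad p_1=(0,e^L),\qquad\tau_0=\tau_1=(0,1),
\]
where $L$ is chosen in Step 2. We call them the \emph{flat data}. Here $\K=0$, and
\begin{equation}\label{eq:Iflat}
I(he_1)=2\pi\Bigl(\frac{e^{2L}}{e^{2L}+h^2}-\frac1{1+h^2}\Bigr)\le\frac{2\pi h^2}{1+h^2}.
\end{equation}

\textbf{Step 1: Critical values.} If $F$ has the flat data and $\W(F)\le2\pi$, then $I\ge\pi$ on $F(C)\setminus\Gamma$ by \eqref{eq:LY}. Since $I$ vanishes at $0$ and at infinity, there is $a=a(L)>0$ such that all these $F$ satisfy
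\begin{equation}\label{eq:shell}
a\le|F|\le1/a .
\end{equation}
Let $\mathcal V$ be the set of energies in $[0,2\pi]$ of Willmore immersions with the flat data. As $\Lambda_{\{\id\}}=4\pi$, Proposition~\ref{prop:finite} shows that $\mathcal V$ is finite.

\textbf{Step 2: A family of homotopy classes.} Call $F$ \emph{mirror symmetric} if $F(x_1,-x_2)$ is the reflection of $F(x_1,x_2)$ in the plane $\{z_3=0\}$. For $h>0$, let $\mathcal A_h$ be the set of mirror symmetric immersions with the flat data which miss $0$ and $he_1$, and whose mod $2$ intersection number with the segment $[0,he_1]$ equals $1$. This number does not change under homotopies which fix the boundary and miss the two endpoints.

Put $M(h)=\inf_{\mathcal A_h}\W$. Every $F\in\mathcal A_h$ meets the segment, so \eqref{eq:LY} and \eqref{eq:Iflat} give
\begin{equation}\label{eq:Mlower}
M(h)\ge\frac{4\pi}{1+h^2}.
\end{equation}

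For an upper bound, we tilt the annulus slowly. Fix a smooth function $\beta\colon[0,1]\to[0,3\pi/4]$ with support in $(0,1)$ which equals $\pi/2$ at exactly two points $s_1<s_2$, with $\beta'(s_i)\ne0$. Define
\[
F_*(x_1,x_2)=e^{Lx_1}\bigl(\sin\beta(x_1)\cos x_2,\ \cos\beta(x_1)\cos x_2,\ \sin x_2\bigr).
\]
This is a mirror symmetric embedding with the flat data. Use the coordinates $(s,x_2)$ with $s=Lx_1$. After a rotation and a dilation, the $2$-jet of $F_*$ at any point differs by $O(1/L)$ from that of the flat annulus. Hence $|A|^2\dd\mu\le cL^{-2}\dd s\dd x_2$ and $\W(F_*)\le c/L$. Fix $L$ so large that $\W(F_*)<\varepsilon/4$.

The surface $F_*$ meets the positive axis exactly at the two points $e^{Ls_i}e_1$, and it does so transversally. Thus
\begin{equation}\label{eq:Mupper}
M(h)<\varepsilon/4\qquad\text{for }e^{Ls_1}<h<e^{Ls_2}.
\end{equation}

The function $M$ is finite and continuous. To see this, fix $h_0>0$ and a cut-off function $\zeta$ which is radial about $h_0e_1$, equals $1$ near this point, and is supported in a ball missing $0$ and $\Gamma$. For $h,h'$ close to $h_0$, the diffeomorphism $\Psi(z)=z+(h'-h)\zeta(z)e_1$ maps $\mathcal A_h$ onto $\mathcal A_{h'}$. By \eqref{eq:energies} and Lemma~\ref{lem:area},
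\[
|\W(\Psi\circ F)-\W(F)|\le c|h-h'|\int_{F^{-1}(\operatorname{supp}\zeta)}(1+|A|^2)\dd\mu\le c|h-h'|\,(1+\W(F)).
\]
So the set where $M$ is finite is open and closed in $(0,\infty)$, and $M$ is continuous on it. It is non-empty by \eqref{eq:Mupper}.

By \eqref{eq:Mlower}, \eqref{eq:Mupper} and the finiteness of $\mathcal V$, there is $h$ with $M(h)\in(\varepsilon/4,\varepsilon/2)\setminus\mathcal V$. Choose $F_0\in\mathcal A_h$ with
\begin{equation}\label{eq:nogo}
\W(F_0)<\varepsilon/2,\qquad[M(h),\W(F_0)]\cap\mathcal V=\emptyset .
\end{equation}

\textbf{Step 3: Inversion.} Let $\iota(z)=(z-he_1)/|z-he_1|^2$ and $f_0=\iota\circ F_0$. By Remark~\ref{rem:compatible}, we may assume that $f_0$ is compatible. The map $\iota$ commutes with the rotations about $\R e_1$ and with the mirror reflection. So $f_0$ is mirror symmetric and has data of the form $(b_p,\eta_\tau)$.

By M\"obius invariance, $f_0$ satisfies $\int|A^0|^2\dd\mu=2\W(F_0)<\varepsilon$. The claimed bound for $\W(f_0)$ follows from \eqref{eq:energies} and \eqref{eq:range} below. Proposition~\ref{prop:global} for the trivial group shows that the flow $f$ starting at $f_0$ is global.

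As long as $f(t)$ misses $0$, the map $F(t)=\iota^{-1}\circ f(t)$ is a mirror symmetric immersion with the flat data, and $\W(F(t))\le\W(F_0)$. Then \eqref{eq:shell} gives
\begin{equation}\label{eq:away}
|f(t)|\ge(h+1/a)^{-1}.
\end{equation}
By continuity, this holds for all $t$. The homotopy $F(t)$ misses $0$ by \eqref{eq:shell}, and it misses $he_1$ by its definition. Therefore $F(t)\in\mathcal A_h$, and $\W(F(t))\in[M(h),\W(F_0)]$ for all $t$.

Suppose that $\diam f(t_j,C)$ is bounded for some sequence $t_j\to\infty$. By Proposition~\ref{prop:global} and Lemma~\ref{lem:cpt}(c), a subsequence converges after reparametrization to a Willmore immersion $f_\infty$, which satisfies \eqref{eq:away}. Then $\iota^{-1}\circ f_\infty$ is a Willmore immersion with the flat data and with energy in $[M(h),\W(F_0)]$. This contradicts \eqref{eq:nogo}.
\end{proof}

\appendix

\section{A \L ojasiewicz--Simon inequality with clamped boundary}

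The following argument adapts the one of Chill--Fa\v{s}angov\'a--Sch\"atzle \cite{CFS09} for closed surfaces.

\begin{lemma}\label{lem:LS}
Let $f_j$ be immersions with data $(b,\eta)$ which converge smoothly to a Willmore immersion $f_\infty$. Then there are $\theta_0\in(0,\frac12]$ and $c>0$ such that, for large $j$,
\[
|\W(f_j)-\W(f_\infty)|^{1-\theta_0}\le c\,\|\nabla\W(f_j)\|_{L^2(\mu_{f_j})}.
\]
\end{lemma}

\begin{proof}
We use Chill's theorem \cite{Chi03} in the form of \cite[Theorem 1.2]{Rup20}. Let a Banach space $V$ embed densely into $L^2$, and let $\mathcal E$ be analytic near a critical point $0\in V$. Suppose that $\mathcal E'$ is analytic with values in $L^2$, and that $\mathcal E''(0)\colon V\to L^2$ is Fredholm of index zero. Then $|\mathcal E(u)-\mathcal E(0)|^{1-\theta_0}\le c\|\mathcal E'(u)\|_{L^2}$ near $0$.

Take $V=W^{4,2}(\Sigma)\cap W_0^{2,2}(\Sigma)\subseteq C^2(\Sigma)$ and $\mathcal E(u)=\W(f^u)$, where $f^u=f_\infty+uN_\infty$. Functions in $V$ vanish to first order on $\partial\Sigma$, so the first variation has no boundary terms:
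\[
\mathcal E'(u)=\langle\nabla\W(f^u),N_\infty\rangle\frac{\dd\mu_{f^u}}{\dd\mu_{f_\infty}} .
\]
This is the sum of a term linear in $\nabla^4u$ and a polynomial of degree at most two in $\nabla^3u\in L^4$. The coefficients are analytic in $(u,\nabla u,\nabla^2u)$. Hence $\mathcal E$ and $\mathcal E'$ are analytic. The operator $\mathcal E''(0)$ equals $\frac12\Delta^2$ up to terms of lower order, and $\Delta^2\colon V\to L^2$ is an isomorphism. So the abstract inequality applies.

Finally, extend $f_\infty$ slightly beyond $\partial\Sigma$ and project along its normals. For large $j$, this gives $f_j=f^{u_j}\circ\psi_j$ with $u_j\to0$ and $\psi_j\to\id$ smoothly. The map $\psi_j$ fixes $\partial\Sigma$ and is therefore a diffeomorphism of $\Sigma$. The common Dirichlet data give $u_j=0$ and $\nabla u_j=0$ on $\partial\Sigma$. Thus $u_j\to0$ in $V$, and the claim follows.
\end{proof}

\section{The thresholds for circular boundary data}\label{app:thresholds}

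For the data $(b_p,\eta_\tau)$, formula \eqref{eq:GB} gives $\K=-2\pi(\tau_1^{(2)}-\tau_0^{(2)})$. Let $\vartheta_y(h)\in(0,\pi)$ be the polar angle of $p_y-(h,0)$. As in \cite[Appendix D]{Sch25},
\[
I(he_1)=2\pi\Bigl[\sin\vartheta_y\,\bigl(\tau_y^{(1)}\cos\vartheta_y+\tau_y^{(2)}\sin\vartheta_y\bigr)\Bigr]_{y=0}^1 .
\]
With $\omega_y=\tau_y^{(1)}\sin2\vartheta_y-\tau_y^{(2)}\cos2\vartheta_y$, we obtain
\[
\Crot(p,\tau)=8\pi+\K-2\pi\sup_{h\in\R}\bigl(\omega_1(h)-\omega_0(h)\bigr).
\]
Since $|\omega_y|\le1$ and $\sup\omega_1=1$, the supremum lies in $[0,2]$. Hence
\begin{equation}\label{eq:range}
4\pi+\K\le\Crot(p,\tau)\le8\pi+\K .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:rot}]
The group $G$ generated by $R$ acts freely on $C$, and $Z_G=\R e_1$ does not meet $\Gamma$. The second term in \eqref{eq:Lambda} is $\Crot(p,\tau)$. It is at most $8\pi$ because $I$ vanishes at infinity, and it is at most $4\pi m+\K$ by \eqref{eq:range}. So $\Lambda_G=\Crot(p,\tau)$, and Theorem~\ref{thm:main} applies.
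\end{proof}

For the data in \eqref{eq:central}, we have $\K=0$, $Z_{\{\pm\id\}}=\{0\}$ and
\[
I(he_1)=2\pi\Bigl(\frac{\alpha(1-h)}{(1-h)^2+\alpha^2}+\frac{\alpha(1+h)}{(1+h)^2+\alpha^2}\Bigr).
\]
Taking $h=0$ gives the value of $\Lambda_{\{\pm\id\}}$. Taking $h=1-\alpha$ gives $I(he_1)>\pi$ for $\alpha<2$. This proves \eqref{eq:central}.

\begin{thebibliography}{DMSS20}

\bibitem[Bre15]{Bre15} P.~Breuning. Immersions with bounded second fundamental form. \emph{J. Geom. Anal.}, 25:1344--1386, 2015.

\bibitem[Bry84]{Bry84} R.~Bryant. A duality theorem for Willmore surfaces. \emph{J. Differential Geom.}, 20:23--53, 1984.

\bibitem[CFS09]{CFS09} R.~Chill, E.~Fa\v{s}angov\'a, and R.~Sch\"atzle. Willmore blowups are never compact. \emph{Duke Math. J.}, 147:345--376, 2009.

\bibitem[Chi03]{Chi03} R.~Chill. On the \L ojasiewicz--Simon gradient inequality. \emph{J. Funct. Anal.}, 201:572--601, 2003.

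\bibitem[Dal12]{Dal12} A.~Dall'Acqua. Uniqueness for the homogeneous Dirichlet Willmore boundary value problem. \emph{Ann. Global Anal. Geom.}, 42:411--420, 2012.

\bibitem[DDG08]{DDG08} A.~Dall'Acqua, K.~Deckelnick, and H.-C.~Grunau. Classical solutions to the Dirichlet problem for Willmore surfaces of revolution. \emph{Adv. Calc. Var.}, 1:379--397, 2008.

\bibitem[DMSS20]{DMSS20} A.~Dall'Acqua, M.~M\"uller, R.~Sch\"atzle, and A.~Spener. The Willmore flow of tori of revolution. arXiv:2005.13500, 2020.

\bibitem[DRSS26]{DRSS26} A.~Dall'Acqua, F.~Rupp, R.~Sch\"atzle, and M.~Schlierf. Stability of the free boundary Willmore problem. arXiv:2601.18388, 2026.

\bibitem[EG19]{EG19} S.~Eichmann and H.-C.~Grunau. Existence for Willmore surfaces of revolution satisfying non-symmetric Dirichlet boundary conditions. \emph{Adv. Calc. Var.}, 12:333--361, 2019.

\bibitem[Eic24]{Eic24} S.~Eichmann. Improved long time existence for the Willmore flow of surfaces of revolution with Dirichlet data. arXiv:2402.05580, 2024.

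\bibitem[ES24]{ES24} S.~Eichmann and R.~Sch\"atzle. The rotational symmetric Willmore boundary problem. Preprint, 2024.

\bibitem[KL21]{KL21} E.~Kuwert and T.~Lamm. Reflection of Willmore surfaces with free boundaries. \emph{Canad. J. Math.}, 73:787--804, 2021.

\bibitem[KS01]{KS01} E.~Kuwert and R.~Sch\"atzle. The Willmore flow with small initial energy. \emph{J. Differential Geom.}, 57:409--441, 2001.

\bibitem[KS02]{KS02} E.~Kuwert and R.~Sch\"atzle. Gradient flow for the Willmore functional. \emph{Comm. Anal. Geom.}, 10:307--339, 2002.

\bibitem[KS04]{KS04} E.~Kuwert and R.~Sch\"atzle. Removability of point singularities of Willmore surfaces. \emph{Ann. of Math. (2)}, 160:315--357, 2004.

\bibitem[Lan85]{Lan85} J.~Langer. A compactness theorem for surfaces with $L_p$-bounded second fundamental form. \emph{Math. Ann.}, 270:223--234, 1985.

\bibitem[LN15]{LN15} T.~Lamm and H.~T.~Nguyen. Branched Willmore spheres. \emph{J. Reine Angew. Math.}, 701:169--194, 2015. Numbering as in arXiv:1112.2877.

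\bibitem[LY82]{LY82} P.~Li and S.-T.~Yau. A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces. \emph{Invent. Math.}, 69:269--291, 1982.

\bibitem[NP20]{NP20} M.~Novaga and M.~Pozzetta. Connected surfaces with boundary minimizing the Willmore energy. \emph{Math. Eng.}, 2:527--556, 2020.

\bibitem[Pal00]{Pal00} B.~Palmer. Uniqueness theorems for Willmore surfaces with fixed and free boundaries. \emph{Indiana Univ. Math. J.}, 49:1581--1601, 2000.

\bibitem[Rup20]{Rup20} F.~Rupp. On the \L ojasiewicz--Simon gradient inequality on submanifolds. \emph{J. Funct. Anal.}, 279:108708, 2020.

\bibitem[Sch10]{Sch10} R.~Sch\"atzle. The Willmore boundary problem. \emph{Calc. Var. Partial Differential Equations}, 37:275--302, 2010.

\bibitem[Sch24]{Sch24} M.~Schlierf. On the convergence of the Willmore flow with Dirichlet boundary conditions. \emph{Nonlinear Anal.}, 241:113475, 2024.

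\bibitem[Sch25]{Sch25} M.~Schlierf. Global existence for the Willmore flow with boundary via Simon's Li-Yau inequality. \emph{Adv. Calc. Var.}, 2025, doi:10.1515/acv-2024-0018. Numbering as in arXiv:2402.07755.

\bibitem[Sim93]{Sim93} L.~Simon. Existence of surfaces minimizing the Willmore functional. \emph{Comm. Anal. Geom.}, 1:281--326, 1993.

\bibitem[Sol65]{Sol65} V.~A.~Solonnikov. On boundary value problems for linear parabolic systems of differential equations of general form. \emph{Trudy Mat. Inst. Steklov.}, 83:3--163, 1965.

\bibitem[Whe15]{Whe15} G.~Wheeler. Gap phenomena for a class of fourth-order geometric differential operators on surfaces with boundary. \emph{Proc. Amer. Math. Soc.}, 143:1719--1737, 2015.

\bibitem[Whi87]{Whi87} B.~White. Complete surfaces of finite total curvature. \emph{J. Differential Geom.}, 26:315--326, 1987.

\end{thebibliography}

\end{document}
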